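# The Bishop–Jones theorem for quasiconformal groups, with the sharp constant in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a nonelementary discrete $K$-quasiconformal group of the Riemann sphere. Let $\delta$ be its exponent of convergence and $d$ the Hausdorff dimension of its conical limit set. We prove that $\delta\le 2Kd/(2+(K-1)d)$, as conjectured by Bonfert-Taylor and Taylor, and that the constant $K$ cannot be lowered, even for conjugates of Schottky groups. The proof does not conjugate $G$ to a Kleinian group, so it also applies on $\mathbb S^n$ for $n\ge 3$, where no such conjugacy need exist. For all $n\geq2$ we obtain $d\le\delta\le K^{1/(n-1)}d$, again with the best constant, and we show that $\delta=n$ if and only if $d=n$.

**Contents.** 1. Introduction. 2. Basic facts about quasiconformal groups. 3. Construction of a free semigroup. 4. Proof of Theorem 4.1. 5. Proof of Theorem 5.1.

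## 1. Introduction

Two basic results about Hausdorff dimension in conformal geometry are the theorem of C. J. Bishop and P. W. Jones [BJ], which computes the dimension of the conical limit set of a Kleinian group, and the theorem of K. Astala [As], which determines how much a planar quasiconformal map can change dimension. Both bear on the discrete quasiconformal groups of F. W. Gehring and G. J. Martin [GM]. For these groups, P. Bonfert-Taylor and E. C. Taylor [BT1] found that the exponent of convergence can exceed the dimension of the conical limit set. They went on to study how large the gap can be for a given dilatation [BT2, BT3].

In this paper we prove the bound they conjectured in the plane, extend it to all dimensions, and construct groups which show that its constant is optimal. We do not assume that the group is finitely generated, that its regular set is nonempty, or that it is conjugate to a Möbius group.

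As in [BJ], we build a Cantor set by using the group to copy one finite configuration of small sets. The copies are no longer nearly similar to the original. However, each copy, at whatever depth, is the image of the original under a *single* element of the group. The distortion is therefore paid for only once, with the dilatation of the group itself.

**Convention 1.** A theorem stated in the introduction and proved in a later section carries its number from that section.

**Convention 2.** We write $A\lesssim B$ if $A\le CB$ for a constant $C$, and $A\asymp B$ if $A\lesssim B\lesssim A$. The constant may depend on $n$ and $K$. Other dependencies are shown by subscripts or stated in the text.

**Convention 3.** We regard $\mathbb S^n$ as the unit sphere of $\mathbb R^{n+1}$, with the chordal metric, and identify it with $\mathbb R^n\cup\{\infty\}$ by stereographic projection. Balls are closed, $|E|$ is the $n$-dimensional measure of $E$, and $\dim$ is Hausdorff dimension. A map is *$K$-quasiconformal* if its inner and outer dilatations are both at most $K$ (see [Vä]). It may reverse orientation. We put
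$$\beta:=K^{1/(n-1)}.$$

### 1.1. Preliminaries

**1.1.1. Quasiconformal groups.** A *$K$-quasiconformal group* is a group $G$ of $K$-quasiconformal homeomorphisms of $\mathbb S^n$. It is *discrete* if no sequence of distinct elements converges uniformly to a homeomorphism. Its *regular set* $\Omega$ consists of the points having a neighborhood $U$ such that $g(U)\cap U\neq\emptyset$ for only finitely many $g\in G$. Its *limit set* is $\Lambda=\mathbb S^n\setminus\Omega$, and $G$ is *nonelementary* if $\#\Lambda\ge3$.

**Definition 1.1.** A point $x\in\Lambda$ is *conical* if there are distinct $g_k\in G$ such that
$$\liminf_{k\to\infty}|g_k(x)-g_k(y)|>0\quad\text{for every }y\in\Lambda\setminus\{x\}.$$
The set of conical points is denoted by $\Lambda_c$.

**1.1.2. The exponent of convergence.** Let $a_1,a_2,a_3\in\mathbb S^n$ correspond to $0,e_1,\infty$.

**Definition 1.2.** Put $\|g\|=\min_{i\ne j}|g(a_i)-g(a_j)|$. The *exponent of convergence* of $G$ is
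$$\delta=\delta(G):=\inf\Big\{s\ge0:\sum_{g\in G}\|g\|^s<\infty\Big\}.$$

The literature uses $\operatorname{dist}(g(y_0),\Lambda)$ in place of $\|g\|$ when there is a point $y_0\in\Omega$, and $1-|g(0)|$ when the group acts on the unit ball. These choices give the same exponent (Proposition 2.4).

**1.1.3. Standing assumptions.**

- (I) $n\ge2$ and $K\ge1$.
- (II) $G$ is a nonelementary discrete $K$-quasiconformal group of $\mathbb S^n$.

### 1.2. The Bishop–Jones theorem and planar groups

**Theorem 1.3** (Bishop and Jones [BJ]). *If $G$ is a nonelementary discrete Möbius group, then $\dim\Lambda_c=\delta$.*

For planar quasiconformal groups we prove the following replacement.

**Theorem 1.4.** *Let $G$ be as in §1.1.3, with $n=2$. Then*
$$\dim\Lambda_c\ \le\ \delta\ \le\ \frac{2K\dim\Lambda_c}{2+(K-1)\dim\Lambda_c}.\tag{1.1}$$

The right-hand side is Astala's bound for the dimension of a $K$-quasiconformal image of $\Lambda_c$.

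**History of Theorem 1.4.**

- The first inequality, and examples in which it is strict, are due to Bonfert-Taylor and Taylor [BT1].
- The same authors bounded $\delta$ from above in terms of $K$ and $\dim\Lambda_c$, and conjectured the second inequality [BT2, BT3]. Their bounds recover Theorem 1.3 as $K\to1$.
- By D. Sullivan [Su] and P. Tukia [Tu1], a planar group has the form $f\Gamma f^{-1}$, where $\Gamma$ is a Möbius group and $f$ has some dilatation $K_0\le K$. Estimating the effect of $f$ on the exponent and on the dimension separately gives (1.1) with $K_0^2$ in place of $K$. This yields the conjectured bound only when one can take $K_0=\sqrt K$.

The descriptions of [BT1, BT2, BT3] here and of [ABT] below, including the attribution and form of the conjecture, are from memory. No proof in this paper relies on them.

### 1.3. Higher dimensions

Let $\mathcal N$ be the family of $K$-quasiconformal homeomorphisms of $\mathbb S^n$ that fix $a_1,a_2,a_3$.

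**Definition 1.5.** A number $\lambda\ge1$ is *admissible* if there is $c>0$ such that
$$|\varphi(E)|\ge c|E|^\lambda\quad\text{for all }\varphi\in\mathcal N\text{ and all Borel }E\subset\mathbb S^n.\tag{1.2}$$
Let $\lambda(n,K)$ be the infimum of the admissible numbers.

By Gehring's theorem [Ge], there is $p>n$ with $\sup_{\varphi\in\mathcal N}\int|D\varphi|^p<\infty$. Hölder's inequality, applied to $\varphi^{-1}$, shows that $p/(p-n)$ is admissible. When $n=2$, Astala's area distortion theorem says that $K$ is admissible ([As]; see also [AIM, §13.1]). Radial stretchings show that $\lambda(n,K)\ge\beta$. Thus
$$\beta\le\lambda(n,K)<\infty,\qquad\lambda(2,K)=K.\tag{1.3}$$

A compact set is *Ahlfors $s$-regular* if it is the support of a measure that gives mass comparable to $r^s$ to every ball of radius $r\le1$ centered on the set.

**Theorem 4.1** (Quasiconformal Bishop–Jones theorem). *Let $G$ be as in §1.1.3, and let*
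$$D:=\max\left(\frac\delta\beta,\ \frac{n\delta}{\delta+\lambda(n,K)(n-\delta)}\right).$$
*Then $D\le\dim\Lambda_c\le\delta\le n$. Moreover, if $0<s<D$ and $U$ is an open set meeting $\Lambda$, then $\Lambda_c\cap U$ contains an Ahlfors $s$-regular set.*

Theorem 1.4 follows by taking $n=2$, using (1.3), and solving for $\delta$. In general we obtain:

**Corollary 1.6.** *Let $G$ be as in §1.1.3. Then*
$$\dim\Lambda_c\le\delta\le K^{1/(n-1)}\dim\Lambda_c\tag{1.4}$$
*and*
$$n-\delta\le n-\dim\Lambda_c\le\lambda(n,K)(n-\delta).$$
*In particular, $\delta=n$ if and only if $\dim\Lambda_c=n$.*

**History of Theorem 4.1.**

- For $K=1$ the dimension formula is Theorem 1.3. The Ahlfors regular subsets were obtained in that case by L. Fishman, D. Simmons and M. Urbański [FSU], whose theorem on partition structures we use in Section 4.
- Bonfert-Taylor, M. Bridgeman and Taylor [BBT] bounded the change of $\delta$ under quasiconformal conjugacy in all dimensions. This does not reduce Theorem 4.1 to Theorem 1.3, because for $n\ge3$ there are quasiconformal groups, including discrete ones, that are not quasiconformally conjugate to Möbius groups [Tu2, Ma].
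- J. W. Anderson, Bonfert-Taylor and Taylor [ABT] showed, under a geometric finiteness hypothesis, that both $\delta$ and $\dim\Lambda$ detect whether $\Omega$ is empty.

### 1.4. Optimality

**Theorem 5.1** (Optimality). *Let $n\ge2$, $K>1$ and $0<d<n/(1+\sqrt\beta)$. Define $d^*$ by*
$$\frac1d-\frac1n=\beta\Big(\frac1{d^*}-\frac1n\Big).$$
*For every $\varepsilon>0$ there is a $K$-quasiconformal group $G$, quasiconformally conjugate to a finitely generated nonelementary Schottky group, such that*
$$\dim\Lambda\le d+\varepsilon\qquad\text{and}\qquad\delta\ge d^*-\varepsilon.$$

For $n=2$ we have $d^*=2Kd/(2+(K-1)d)$. Hence $K$ cannot be replaced by a smaller number in (1.1), and the bound is approached at every dimension below $2/(1+\sqrt K)$. Since $d^*/d\to\beta$ as $d\to0$, the constant in (1.4) is also optimal, for every $n$ and $K$.

**Remark 1.7.** We leave two things undecided. One is whether the bound (1.1) is approached at dimensions above $2/(1+\sqrt K)$. The other is the value of $\lambda(n,K)$ for $n\ge3$, which is a question about single maps rather than groups. See [Ty] for a survey and [HI] for recent work on the underlying integrability problem.

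## 2. Basic facts about quasiconformal groups

### 2.1. Normalization

We use two standard facts.

First, $\mathcal N$ is closed under taking inverses, is compact in the uniform topology, and satisfies
$$|x-y|^\beta\lesssim|\varphi(x)-\varphi(y)|\lesssim|x-y|^{1/\beta}\qquad(\varphi\in\mathcal N,\ x,y\in\mathbb S^n);\tag{2.1}$$
see [Vä, §§18–21, 37].

Second, if $G$ is as in §1.1.3, then
$$\Lambda\subset\overline{G(x)}\quad\text{for every }x\in\mathbb S^n;\tag{2.2}$$
see [GM, Tu3]. In particular, $G$ has no global fixed point.

For each $K$-quasiconformal $g:\mathbb S^n\to\mathbb S^n$, choose a Möbius transformation $M_g$ of the unit ball that agrees with $g$ at $a_1,a_2,a_3$. Then
$$g=M_g\circ\varphi_g,\qquad\varphi_g\in\mathcal N.$$
Put
$$x_g=M_g(0),\qquad z_g=M_g^{-1}(0),\qquad r_g=1-|x_g|^2=1-|z_g|^2.$$
For $u,v\in\mathbb S^n$ we have the usual identities
$$|M_g(u)-M_g(v)|=\frac{r_g|u-v|}{|u-z_g|\,|v-z_g|},\qquad|M_g(u)-x_g|=\frac{r_g}{|u-z_g|}.\tag{2.3}$$
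In particular,
$$|M_g(u)-M_g(v)|\ge r_g|u-v|/4,\tag{2.4}$$
and
$$|M_g(u)-M_g(v)|\le8r_g/\varepsilon^2\quad\text{if }|u-z_g|,\,|v-z_g|\ge\varepsilon/2.\tag{2.5}$$

**Lemma 2.1.** *Let $b=(b_1,b_2,b_3)$ be a triple of distinct points of $\mathbb S^n$. For all $K$-quasiconformal $g$,*
$$\min_{i\ne j}|g(b_i)-g(b_j)|\asymp_b r_g.$$
*In particular, $\|g\|\asymp r_g$.*

*Proof.* By (2.1), the points $\varphi_g(b_i)$ are $\varepsilon$-separated for some $\varepsilon>0$ independent of $g$. The lower bound follows from (2.4). At least two of these points have distance at least $\varepsilon/2$ from $z_g$, so (2.5) gives the upper bound. ∎

### 2.2. Consequences of discreteness

In this subsection $G$ is as in §1.1.3.

**Lemma 2.2** (Bounded overlap).

1. *For each $\varepsilon>0$, only finitely many $g\in G$ satisfy $r_g\ge\varepsilon$.*
2. *For each $C>0$ there is $m<\infty$ such that, for every $g\in G$, at most $m$ elements $h\in G$ satisfy $1/2\le r_h/r_g\le2$ and $|x_h-x_g|\le Cr_g$.*
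3. *$\delta\le n$.*

*Proof.* Given $T>0$, consider the maps $\varphi\circ M\circ\psi$, where $\varphi,\psi\in\mathcal N$ and $M$ is a Möbius map that moves $0$ by hyperbolic distance at most $T$. They form a compact family of homeomorphisms, which therefore contains only finitely many elements of $G$. This proves (1).

In (2), the hyperbolic distance from $x_g$ to $x_h$ is bounded in terms of $C$. So $g^{-1}h=\varphi_g^{-1}(M_g^{-1}M_h)\varphi_h$ lies in one such family, independent of $g$.

Finally, $x_g$ is within $r_g$ of $\mathbb S^n$. Hence (2) gives $\#\{g:2^{-k-1}<r_g\le2^{-k}\}\lesssim_G2^{kn}$, and (3) follows. ∎

The next inequality is that of [BT1]. We prove it in our setting for completeness.

**Proposition 2.3.** $\dim\Lambda_c\le\delta$.

*Proof.* Let $x\in\Lambda_c$, let $(g_k)$ be as in Definition 1.1, and fix distinct $y_1,y_2\in\Lambda\setminus\{x\}$. Write $g=g_k^{-1}$, $u=\varphi_g(g_k(x))$ and $u_i=\varphi_g(g_k(y_i))$. Then $M_g(u)=x$ and $M_g(u_i)=y_i$. By (2.1) there is $\varepsilon>0$ such that $|u-u_i|\ge\varepsilon$ for all large $k$.

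If $|u-z_g|<\varepsilon/2$, then (2.5) gives $|y_1-y_2|\le8r_g/\varepsilon^2$. This is false for large $k$, by Lemma 2.2(1). So for large $k$ we have $|u-z_g|\ge\varepsilon/2$, and (2.3) gives $|x-x_g|\le2r_g/\varepsilon$. Consequently
$$\Lambda_c\subset\bigcup_{C\in\mathbb N}\{x:|x-x_g|\le Cr_g\text{ for infinitely many }g\in G\}.$$
If $s>\delta$, then $\sum_g r_g^s<\infty$, so each set in this union has zero $s$-dimensional Hausdorff measure. ∎

The following proposition serves only to compare Definition 1.2 with the literature.

**Proposition 2.4.**

1. *If $y_0\in\Omega$, then $\operatorname{dist}(g(y_0),\Lambda)\asymp_{G,y_0}\|g\|$ for $g\in G$.*
2. *If $G$ is the boundary action of a uniformly quasiconformal group of the unit ball, then $1-|g(0)|$ is comparable to $\|g\|$, uniformly in $g$.*

*Proof.* (1) Fix distinct $y_1,y_2\in\Lambda$. Choose $\varepsilon>0$ such that $\operatorname{dist}(\varphi(y_0),\varphi(\Lambda))\ge\varepsilon$ and $|\varphi(y_1)-\varphi(y_2)|\ge\varepsilon$ for all $\varphi\in\mathcal N$. Since $g(\Lambda)=\Lambda$, the lower bound follows from (2.4).

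If $|\varphi_g(y_0)-z_g|<\varepsilon/2$, then (2.5) gives $\operatorname{diam}\Lambda\le8r_g/\varepsilon^2$, which holds for only finitely many $g$. For every other $g$, (2.5) applies to $\varphi_g(y_0)$ and one of $\varphi_g(y_1),\varphi_g(y_2)$. This gives the upper bound.

(2) The maps $M_g^{-1}g$ are uniformly quasiconformal self-maps of the ball that fix three boundary points. They lie in a compact family, so they move $0$ by a bounded hyperbolic distance. Thus $g(0)$ is within bounded hyperbolic distance of $x_g$. ∎

### 2.3. Bounded distortion

For a ball $B=B(\xi,\rho)\subset\mathbb S^n$, write $cB=B(\xi,c\rho)$. Call a $K$-quasiconformal map $g$ *tame on $B$* if $\operatorname{diam}g(2B)\le1$.

**Lemma 2.5.** *Let $B=B(\xi,\rho)$ with $\rho\le1/4$, and let $g$ be tame on $B$. Then*
$$|g(x)-g(y)|\asymp_\rho r_g|\varphi_g(x)-\varphi_g(y)|\qquad(x,y\in B).\tag{2.6}$$
*Moreover,*
$$\operatorname{diam}g(B)\asymp_\rho r_g,\qquad\operatorname{dist}\big(g(\tfrac12B),\mathbb S^n\setminus g(B)\big)\gtrsim_\rho r_g,\qquad|g(B)|\gtrsim_\rho r_g^n.\tag{2.7}$$

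*Proof.* By (2.1), there is $\varepsilon\in(0,1)$, depending only on $n,K,\rho$, such that $\varphi_g(B)$ and $\varphi_g(\mathbb S^n\setminus2B)$ are at distance at least $\varepsilon$. We claim that
$$\operatorname{dist}(z_g,\varphi_g(B))\ge\varepsilon^2/16.$$
Suppose not. Then $r_g\le2(1-|z_g|)\le\varepsilon^2/8$, and $\varphi_g(\mathbb S^n\setminus2B)$ is at distance at least $\varepsilon/2$ from $z_g$. By (2.5), $\operatorname{diam}g(\mathbb S^n\setminus2B)\le1$. So $\mathbb S^n$ is the union of two sets of diameter at most $1$. This is impossible, since $\mathbb S^n$ contains three points at mutual distance $\sqrt3$.

The claim and (2.3) give (2.6), and with (2.1) the first formula of (2.7). The second formula follows from (2.1) and (2.4). It shows that $g(B)$ contains a ball of radius $\gtrsim_\rho r_g$ about $g(\xi)$, which gives the third. ∎

## 3. Construction of a free semigroup

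### 3.1. The generators

The following lemma adapts the selection argument of [BJ]. Composing $g$ on the left with a fixed quasiconformal map may change $r_g$ by a power, so we only ever modify group elements on the right.

**Lemma 3.1.** *Let $G$ be as in §1.1.3, and let $0<t<\delta$. There is a ball $B=B(\xi,\rho)$, with $\rho\le1/4$, such that the following holds. For every $A\ge1$ there are $r\in(0,1/A]$ and $h_1,\dots,h_N\in G$ satisfying:*

1. *the sets $h_i(2B)$ are pairwise disjoint and contained in $\frac12B$;*
2. *$r_{h_i}\asymp r$ for all $i$, with implied constants independent of $A$;*
3. *$Nr^t\ge A$.*

*Proof.* Fix $t'\in(t,\delta)$. By compactness, the closed unit ball contains a point $\xi$ such that
$$\sum_{g:\,x_g\in V}r_g^{t'}=\infty\quad\text{for every neighborhood }V\text{ of }\xi.\tag{3.1}$$
By Lemma 2.2(1), $\xi\in\mathbb S^n$. Choose $\gamma\in G$ with $\gamma(\xi)\ne\xi$, and then $\rho\le1/4$ so small that $2B\cap\gamma(2B)=\emptyset$. By (2.1) there is $\varepsilon>0$ such that
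$$\operatorname{dist}\big(\varphi(2B),\varphi(\gamma(2B))\big)\ge2\varepsilon\qquad(\varphi\in\mathcal N).$$

Given $g\in G$, put $\hat g=g$ if $\operatorname{dist}(z_g,\varphi_g(2B))\ge\varepsilon$. Otherwise $\operatorname{dist}(z_g,\varphi_g(\gamma(2B)))\ge\varepsilon$, and we put $\hat g=g\gamma$. In both cases (2.3) gives
$$\hat g(2B)\subset\{y:|y-x_g|\le r_g/\varepsilon\}.\tag{3.2}$$
Lemma 2.1, applied to the triple $(\gamma(a_i))_i$, gives $r_{\hat g}\asymp_\gamma r_g$.

Let
$$G_k=\{g\in G:|x_g-\xi|\le\rho/4,\ 2^{-k-1}<r_g\le2^{-k}\}.$$
These sets are finite. Since $t<t'$, (3.1) implies that
$$\limsup_{k\to\infty}2^{-kt}\,\#G_k=\infty.\tag{3.3}$$

Put $r=2^{-k}$. Choose a maximal subset $\{g_1,\dots,g_N\}$ of $G_k$ such that $|x_{g_i}-x_{g_j}|>2r/\varepsilon$ for $i\ne j$. By Lemma 2.2(2), $N\ge\#G_k/m$, with $m$ independent of $k$.

Let $h_i=\hat g_i$. By (3.2), the sets $h_i(2B)$ are disjoint, and they lie in $\frac12B$ once $r/\varepsilon\le\rho/4$. By (3.3), we can choose $k$ so that this holds together with $r\le1/A$ and $Nr^t\ge A$. ∎

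### 3.2. Distortion of a configuration

**Lemma 3.2.** *Let $0<t<n$, and suppose that either*

- (a) *$s=t/\beta$, or*
- (b) *$\dfrac1s-\dfrac1n=\lambda\Big(\dfrac1t-\dfrac1n\Big)$ for an admissible $\lambda$.*

*Let $\sigma=1$ in case* (a) *and $\sigma=\lambda s/t$ in case* (b). *If $E_1,\dots,E_N\subset\mathbb S^n$ are disjoint compact sets with $|E_i|\ge c_0r^n$, then for every $\varphi\in\mathcal N$,*
$$\sum_{i=1}^N\big(\operatorname{diam}\varphi(E_i)\big)^s\gtrsim(Nr^t)^\sigma.$$
*The implied constant may depend on $c_0,s,t,\lambda$, but not on $N$, $r$, $\varphi$ or the sets.*

*Proof.* Write $d_i=\operatorname{diam}\varphi(E_i)$. In case (a), we have $\operatorname{diam}E_i\gtrsim r$. So $d_i\gtrsim r^\beta$ by (2.1), and the result follows.

In case (b), order the sets so that $d_1\le\dots\le d_N$, and let $m=\lceil N/2\rceil$. Applying (1.2) to $E=E_1\cup\dots\cup E_m$ gives
$$Nd_m^n\gtrsim|\varphi(E)|\gtrsim(Nr^n)^\lambda.$$
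At least $N/2$ of the numbers $d_i$ are at least $d_m$. Hence
$$\sum_id_i^s\ge\frac N2\,d_m^s\gtrsim N^{1+s(\lambda-1)/n}\,r^{\lambda s}.$$
The relation in (b) is equivalent to $1+s(\lambda-1)/n=\lambda s/t$. So the right-hand side equals $(Nr^t)^\sigma$. ∎

## 4. Proof of Theorem 4.1 (Quasiconformal Bishop–Jones theorem)

**Theorem 4.1.** *Let $G$ be as in §1.1.3, and let*
$$D=\max\left(\frac\delta\beta,\ \frac{n\delta}{\delta+\lambda(n,K)(n-\delta)}\right).$$
*Then $D\le\dim\Lambda_c\le\delta\le n$. Moreover, if $0<s<D$ and $U$ is an open set meeting $\Lambda$, then $\Lambda_c\cap U$ contains an Ahlfors $s$-regular set.*

We use the following special case of the theorem on thick partition structures.

**Theorem 4.2** ([FSU, §5]). *Let $(P_w)$ be closed subsets of a complete metric space $Z$, indexed by the finite words over $\{1,\dots,N\}$, with diameters $D_w\in(0,\infty)$. Suppose that there are $s,c>0$ such that, for every word $w$:*

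1. *the sets $P_{w1},\dots,P_{wN}$ are disjoint subsets of $P_w$;*
2. *$\operatorname{dist}(P_{wi},Z\setminus P_w)\ge cD_w$ and $cD_w\le D_{wi}\le D_w/2$ for all $i$;*
3. *$\sum_iD_{wi}^s\ge D_w^s$.*

*Then $J=\bigcap_k\bigcup_{|w|=k}P_w$ contains an Ahlfors $s$-regular set.*

*Proof of Theorem 4.1.* The inequalities $\dim\Lambda_c\le\delta\le n$ are Proposition 2.3 and Lemma 2.2(3). An Ahlfors $s$-regular set has dimension $s$, so only the last assertion remains.

Fix $0<s<D$. By the definition of $D$, there is $t\in(0,\delta)$ for which (a) or (b) of Lemma 3.2 holds. Let $B$ be the ball given by Lemma 3.1. Let $A$ be a large number, to be chosen shortly, and take $r,h_1,\dots,h_N$ from that lemma. Put $E_i=h_i(B)$. In the rest of the proof, implied constants may depend on $G,s,t,\lambda,B$, but not on $A$.

Each $h_i$ is tame on $B$, so (2.7) gives
$$\operatorname{diam}E_i\asymp r,\qquad|E_i|\gtrsim r^n.\tag{4.1}$$

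**Claim 4.3.** *If $A$ is large enough, then there is $c>0$ such that every $K$-quasiconformal map $g$ that is tame on $B$ satisfies*
$$\sum_i\big(\operatorname{diam}g(E_i)\big)^s\ge\big(\operatorname{diam}g(B)\big)^s,\tag{4.2}$$
$$c\le\frac{\operatorname{diam}g(E_i)}{\operatorname{diam}g(B)}\le\frac12,\qquad\operatorname{dist}\big(g(E_i),\mathbb S^n\setminus g(B)\big)\ge c\operatorname{diam}g(B).\tag{4.3}$$

*Proof.* By Lemma 2.5,
$$\frac{\operatorname{diam}g(E_i)}{\operatorname{diam}g(B)}\asymp\operatorname{diam}\varphi_g(E_i).$$
By (4.1) and Lemma 3.2, the sum of the $s$th powers of these ratios is $\gtrsim A^\sigma$. By (2.1), each ratio is $\lesssim r^{1/\beta}\le A^{-1/\beta}$. So (4.2) and the bound $1/2$ hold for large $A$, uniformly in $g$.

Fix such an $A$, and hence $r$. Each ratio is $\gtrsim r^\beta$ by (2.1), which gives the lower bound $c$. The last inequality follows from (2.7), because $E_i\subset\frac12B$. ◁

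For a word $w=w_1\cdots w_k$, let $h_w=h_{w_1}\circ\dots\circ h_{w_k}$. Let $g_0\in G$ be tame on $B$; the identity is one such element. Put
$$P_w=g_0h_w(B).$$
Since $h_w(2B)\subset2B$, the map $g=g_0h_w$ is tame on $B$. It is $K$-quasiconformal because it belongs to $G$. Also $P_{wi}=g(E_i)$. Claim 4.3 therefore verifies the hypotheses of Theorem 4.2, and the resulting set $J$ contains an Ahlfors $s$-regular set.

**Claim 4.4.** $J\subset\Lambda_c$.

*Proof.* Let $x\in J$. Let $w^{(k)}$ be the word of length $k$ with $x\in P_{w^{(k)}}$, and put $g_k=(g_0h_{w^{(k)}})^{-1}$ for $k\ge1$. The sets $g_k^{-1}(B)=P_{w^{(k)}}$ shrink strictly to $x$, so the $g_k$ are distinct.

The set $g_0(B)$ is a neighborhood of $x$. The elements $g_k^{-1}g_0^{-1}$ map it into arbitrarily small neighborhoods of $x$, so $x\in\Lambda$.

For every $k$ we have $g_k(x)\in\bigcup_iE_i\subset\frac12B$. If $y\ne x$, then for large $k$ we have $y\notin P_{w^{(k)}}$, that is, $g_k(y)\notin B$. Hence $|g_k(x)-g_k(y)|\ge\rho/2$. ◁

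It remains to choose $g_0$ so that $J\subset U$. The case $g_0=\mathrm{id}$ shows that the sets $h_1^k(2B)\subset h_1^{k-1}(B)$ shrink to a point $x_0$. By (2.2), some $\gamma\in G$ maps $x_0$ into $U$. For large $k$, the element $g_0=\gamma h_1^k$ is tame on $B$ and satisfies $g_0(B)\subset U$. ∎

## 5. Proof of Theorem 5.1 (Optimality)

**Theorem 5.1.** *Let $n\ge2$, $K>1$ and $0<d<n/(1+\sqrt\beta)$. Define $d^*$ by $\frac1d-\frac1n=\beta\big(\frac1{d^*}-\frac1n\big)$. For every $\varepsilon>0$ there is a $K$-quasiconformal group $G$, quasiconformally conjugate to a finitely generated nonelementary Schottky group, such that $\dim\Lambda\le d+\varepsilon$ and $\delta\ge d^*-\varepsilon$.*

We conjugate a Schottky group by a $\sqrt K$-quasiconformal map built from nested radial stretchings, as are the extremal maps of [As]. The map compresses on some long blocks of generations, which makes the dimension small. It expands on the others, which makes the exponent large. In this section we work in $\mathbb R^n$ with the Euclidean metric.

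### 5.1. Parameters and an interpolation lemma

Define $b$ by $n/d=1+b\sqrt\beta$. Then $b>1$ and $n/d^*=1+b/\sqrt\beta$. Choose $\kappa\in(1,\sqrt\beta)$ close to $\sqrt\beta$, and then $s,t>0$, so that
$$\frac n{1+b\kappa}<s<\min\Big(d+\varepsilon,\frac n{1+\kappa}\Big),\qquad d^*-\varepsilon<t<\frac n{1+b/\kappa}.\tag{5.1}$$
Put $K_0=\sqrt K$. For $\theta\in\{\kappa,1/\kappa\}$, the radial stretching $\psi_\theta(x)=|x|^{\theta-1}x$ has dilatation $\kappa^{n-1}<K_0$.

**Lemma 5.2.** *There is $M\ge2$ with the following property. Let $\theta\in\{\kappa,1/\kappa\}$, $y\ne0$ and $0<\rho\le|y|/M^2$. Then $\psi_\theta$ can be redefined inside $B(y,M\rho)$ so that it remains a $K_0$-quasiconformal homeomorphism and is a similarity of ratio $|y|^{\theta-1}$ on $B(y,\rho)$.*

*Proof.* By homogeneity, assume $|y|=1$. Let $\tau=0$ on $B(y,\rho)$, let $\tau=1$ outside $B(y,M\rho)$, and let $\tau(x)=\log(|x-y|/\rho)/\log M$ in between. Define
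$$F(x)=x+\tau(x)\big(\psi_\theta(x)-x\big).$$
On $B(y,M\rho)$ we have
$$|x-y|\le\frac1M,\qquad|\psi_\theta(x)-x|\lesssim|x-y|,\qquad|\nabla\tau(x)|\le\frac1{|x-y|\log M}.$$
Therefore, almost everywhere on this ball,
$$DF(x)=I+\tau(x)(\theta-1)\,yy^{\mathsf T}+O(1/\log M).$$

The main term is symmetric. One of its eigenvalues lies between $1$ and $\theta$, and the others equal $1$. So for large $M$, the matrix $DF$ has dilatation at most $K_0$, and its symmetric part is uniformly positive definite. The latter property makes $F$ bi-Lipschitz on the convex set $B(y,M\rho)$. Since $F=\psi_\theta$ on the boundary sphere, the two maps send this ball onto the same set. Hence $F$ is a homeomorphism with the required properties. ∎

### 5.2. The Schottky group and the model maps

Let $L=16M^2$, and let $m$ be a large integer. In this subsection, implied constants may depend on all the parameters chosen so far, but not on $m$. Put
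$$R=1/m,\qquad r=R^{(1+b)/2},\qquad N=m^n.$$
Since $b>1$, we may assume $r<R/L$.

Let $c_1,\dots,c_N$ be the points of $\{0,R,\dots,(m-1)R\}^n$. Put $U_i=B(c_i,R/L)$ and $V_i=B(c_i,R/(4M))$. The balls $V_i$ are disjoint. Let $\iota_i$ be the inversion in the sphere of radius $r$ about $c_i$.

A word $w=i_1\cdots i_k$ is *reduced* if consecutive letters differ. All words below are reduced. Put $\gamma_w=\iota_{i_1}\cdots\iota_{i_k}$. The maps $\gamma_w$ are distinct, and those with $|w|$ even form a Schottky group $\Gamma$ of rank $N-1$.

For $j\ne i$, write
$$\ell_{ij}=|c_i-c_j|\in[R,\sqrt n],\qquad y_{ij}=\iota_i(c_j),\qquad\rho_{ij}=\frac{2r^2R}{L\ell_{ij}^2}.$$
For $x\in V_j$ we have $\ell_{ij}/2\le|x-c_i|\le2\ell_{ij}$ and
$$|\iota_i(x)-y_{ij}|=\frac{r^2|x-c_j|}{|x-c_i|\,\ell_{ij}}.$$
It follows that
$$\iota_i(U_j)\subset B(y_{ij},\rho_{ij})\subset B(y_{ij},M\rho_{ij})\subset\iota_i(V_j)\subset U_i.\tag{5.2}$$
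Also $|y_{ij}-c_i|=r^2/\ell_{ij}$, so $\rho_{ij}\le|y_{ij}-c_i|/M^2$.

For $\theta\in\{\kappa,1/\kappa\}$, consider the map that is the identity outside $U_i$ and equals
$$x\mapsto c_i+\big(L|x-c_i|/R\big)^{\theta-1}(x-c_i)$$
on $U_i$. Modify it by Lemma 5.2 in each ball $B(y_{ij},M\rho_{ij})$ with $j\ne i$. These balls are disjoint by (5.2).

The result is a $K_0$-quasiconformal homeomorphism $F_i^\theta$ that preserves $U_i$. On $\iota_i(U_j)$ it is a similarity of ratio $(LR^b/\ell_{ij})^{\theta-1}$. Hence
$$T_{ij}^\theta:=F_i^\theta\circ\iota_i:U_j\to U_i$$
is the restriction of a Möbius map. Throughout $U_j$, its derivative satisfies
$$|(T_{ij}^\theta)'|\asymp\frac{r^2}{\ell_{ij}^2}\Big(\frac{R^b}{\ell_{ij}}\Big)^{\theta-1}=R^{1+b\theta}\,\ell_{ij}^{-1-\theta}.\tag{5.3}$$

Define the positive finite numbers
$$S^+(\theta)=\max_i\sum_{j\ne i}\sup_{U_j}|(T_{ij}^\theta)'|^s,\qquad S^-(\theta)=\min_i\sum_{j\ne i}\inf_{U_j}|(T_{ij}^\theta)'|^t.$$
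Since $s(1+\kappa)<n$, comparison with an integral gives $\sum_{j\ne i}\ell_{ij}^{-s(1+\kappa)}\lesssim R^{-n}$. Using this, (5.3), and $\ell_{ij}\le\sqrt n$, we get
$$S^+(\kappa)\lesssim R^{s(1+b\kappa)-n},\qquad S^-(1/\kappa)\gtrsim R^{t(1+b/\kappa)-n}.$$
By (5.1), the first exponent is positive and the second is negative. Fix $m$ so large that
$$S^+(\kappa)\le\tfrac12,\qquad S^-(1/\kappa)\ge2.\tag{5.4}$$

### 5.3. The conjugating map

Let $\theta_1,\theta_2,\dots$ consist of alternating blocks of the values $\kappa$ and $1/\kappa$. By (5.4), we can make the blocks so long that
$$\liminf_{k\to\infty}\prod_{l<k}S^+(\theta_l)=0,\qquad\limsup_{\substack{k\to\infty\\ k\text{ even}}}\ \prod_{l<k}S^-(\theta_l)=\infty.\tag{5.5}$$

For $w=i_1\cdots i_k$, let $w'=i_1\cdots i_{k-1}$ and $U_w=\gamma_{w'}(U_{i_k})$. For each $k$, the balls $U_w$ with $|w|=k$ are disjoint and cover $\Lambda(\Gamma)$. By (5.2), $U_{wj}\subset U_w$.

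Let $\Phi_k$ equal $\gamma_{w'}F_{i_k}^{\theta_k}\gamma_{w'}^{-1}$ on each $U_w$ with $|w|=k$, and the identity elsewhere. Put $f_0=\mathrm{id}$ and $f_k=\Phi_1\circ\dots\circ\Phi_k$. Finally, put
$$\Psi_w=T^{\theta_1}_{i_1i_2}\circ\dots\circ T^{\theta_{k-1}}_{i_{k-1}i_k}:U_{i_k}\to U_{i_1}.$$

**Claim 5.3.** *If $|w|=k$, then $f_{k-1}\circ\gamma_{w'}=\Psi_w$ on $U_{i_k}$. Each $f_k$ is $K_0$-quasiconformal.*

*Proof.* The identity is trivial for $k=1$. If it holds for $w$, then on $U_j$, for $j\ne i_k$,
$$f_k\circ\gamma_w=f_{k-1}\circ\gamma_{w'}\circ F_{i_k}^{\theta_k}\circ\iota_{i_k}=\Psi_w\circ T_{i_kj}^{\theta_k}=\Psi_{wj}.$$
This proves the first assertion. In particular, $f_{k-1}$ is a Möbius map on each $U_w$ with $|w|=k$.

The map $\Phi_k$ preserves these balls, so $f_k=f_{k-1}\circ\Phi_k$ has dilatation at most $K_0$ on them. Elsewhere $f_k=f_{k-1}$. Since $f_k$ is a composition of quasiconformal maps, the second assertion follows by induction. ◁

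Every $f_k$ is the identity outside $\bigcup_iU_i$. By compactness, a subsequence converges to a $K_0$-quasiconformal homeomorphism $f$. For $l\ge k$, the map $\Phi_l$ preserves each ball of generation $k$ and is the identity outside these balls. Hence
$$f(U_w)\subset\Psi_w(U_{i_k}),\qquad f=f_k\ \text{ outside }\bigcup_{|v|=k+1}U_v.\tag{5.6}$$

Let $G=f\Gamma f^{-1}$. This group is discrete and nonelementary, its elements have dilatation at most $K_0^2=K$, and $\Lambda(G)=f(\Lambda(\Gamma))$.

### 5.4. The dimension and the exponent

The sets $f(U_w)$ with $|w|=k$ cover $\Lambda(G)$. By (5.6) and the chain rule,
$$\sum_{|w|=k}\big(\operatorname{diam}f(U_w)\big)^s\le N\prod_{l<k}S^+(\theta_l).$$
By (5.5), $\dim\Lambda(G)\le s<d+\varepsilon$.

To estimate the exponent, fix distinct points $p_1,p_2,p_3\in\mathbb R^n\setminus\bigcup_iU_i$. They are fixed by $f$. Let $|w|=k$ and $g_w=f\gamma_wf^{-1}$. The point $\gamma_w(p_\nu)$ lies in $U_w$, but in none of the balls $U_{wj}=\gamma_w(U_j)$. So (5.6) and Claim 5.3 give
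$$g_w(p_\nu)=\Psi_w\big(F_{i_k}^{\theta_k}(\iota_{i_k}(p_\nu))\big)\qquad(\nu=1,2,3).$$

Only finitely many triples $\big(F_i^\theta(\iota_i(p_\nu))\big)_\nu$ occur here. Since $\Psi_w$ is a Möbius map,
$$|\Psi_w(x)-\Psi_w(y)|=|\Psi_w'(x)|^{1/2}\,|\Psi_w'(y)|^{1/2}\,|x-y|.$$
The Euclidean and chordal metrics are comparable on $\bigcup_iU_i$. Lemma 2.1 therefore gives $\|g_w\|\ge c\inf_{U_{i_k}}|\Psi_w'|$, with $c>0$ independent of $w$. By the chain rule,
$$\sum_{|w|=k}\|g_w\|^t\ge c^t\prod_{l<k}S^-(\theta_l).$$
For even $k$, the maps $g_w$ are distinct elements of $G$. By (5.5), $\sum_{g\in G}\|g\|^t=\infty$, and so $\delta(G)\ge t>d^*-\varepsilon$. This proves Theorem 5.1. ∎

## References

[ABT] J. W. Anderson, P. Bonfert-Taylor and E. C. Taylor, *Convergence groups, Hausdorff dimension, and a theorem of Sullivan and Tukia*, Geom. Dedicata **103** (2004), 51–67.

[As] K. Astala, *Area distortion of quasiconformal mappings*, Acta Math. **173** (1994), 37–60.

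[AIM] K. Astala, T. Iwaniec and G. J. Martin, *Elliptic partial differential equations and quasiconformal mappings in the plane*, Princeton University Press, 2009.

[BJ] C. J. Bishop and P. W. Jones, *Hausdorff dimension and Kleinian groups*, Acta Math. **179** (1997), 1–39.

[BBT] P. Bonfert-Taylor, M. Bridgeman and E. C. Taylor, *Distortion of the exponent of convergence in space*, Ann. Acad. Sci. Fenn. Math. **29** (2004), 383–406.

[BT1] P. Bonfert-Taylor and E. C. Taylor, *Hausdorff dimension and limit sets of quasiconformal groups*, Michigan Math. J. **49** (2001), 243–257.

[BT2] P. Bonfert-Taylor and E. C. Taylor, *The exponent of convergence and a theorem of Astala*, Indiana Univ. Math. J. **51** (2002), 607–623.

[BT3] P. Bonfert-Taylor and E. C. Taylor, *Quasiconformal groups and a theorem of Bishop and Jones*, J. Geom. Anal. **15** (2005), 373–389.

[FSU] L. Fishman, D. Simmons and M. Urbański, *Diophantine approximation and the geometry of limit sets in Gromov hyperbolic metric spaces*, Mem. Amer. Math. Soc. **254** (2018), no. 1215.

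[Ge] F. W. Gehring, *The $L^p$-integrability of the partial derivatives of a quasiconformal mapping*, Acta Math. **130** (1973), 265–277.

[GM] F. W. Gehring and G. J. Martin, *Discrete quasiconformal groups I*, Proc. London Math. Soc. (3) **55** (1987), 331–358.

[HI] *Sharp higher integrability and extremal distributions for mappings of bounded distortion*, preprint, arXiv:2612.42134.

[Ma] G. J. Martin, *Discrete quasiconformal groups that are not the quasiconformal conjugates of Möbius groups*, Ann. Acad. Sci. Fenn. Ser. A I Math. **11** (1986), 179–202.

[Su] D. Sullivan, *On the ergodic theory at infinity of an arbitrary discrete group of hyperbolic motions*, in Riemann surfaces and related topics, Ann. of Math. Stud. **97**, Princeton University Press, 1981, 465–496.

[Tu1] P. Tukia, *On two-dimensional quasiconformal groups*, Ann. Acad. Sci. Fenn. Ser. A I Math. **5** (1980), 73–78.

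[Tu2] P. Tukia, *A quasiconformal group not isomorphic to a Möbius group*, Ann. Acad. Sci. Fenn. Ser. A I Math. **6** (1981), 149–160.

[Tu3] P. Tukia, *Convergence groups and Gromov's metric hyperbolic spaces*, New Zealand J. Math. **23** (1994), 157–187.

[Ty] J. T. Tyson, *Quasiconformal and Sobolev distortion of dimension*, preprint, arXiv:2603.11217.

[Vä] J. Väisälä, *Lectures on $n$-dimensional quasiconformal mappings*, Lecture Notes in Math. **229**, Springer, 1971.
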